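\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbN}{\mathbb N}
\newcommand{\go}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\tf}{\textnormal{\textsc{f}}}
\newcommand{\fo}{\tf^{\circ}}
\newcommand{\find}{\tf^{\mathrm{ind}}}
\newcommand{\finf}{\tf^{\mathrm{ind}}_\infty}
\newcommand{\km}{\kappa_{\max}}
\newcommand{\sn}{\mathsf n}
\newcommand{\sd}{\mathsf d}
\newcommand{\sg}{\mathsf g}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}

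\title[DNA recognition and melting in the $\mathrm{gPS}$ model]{DNA recognition and melting in the generalized Poland-Scheraga model with complementary random strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the generalized Poland-Scheraga model any base of one DNA strand may pair with any base of the other. Rigorous results are available for homogeneous strands, for IID pair energies and for two independent strands. We treat the case of a DNA molecule, that is, a random base sequence facing its own complement. Our assumptions cover Watson-Crick pair energies of any strength, any GC content and any loop exponent larger than two. We prove that, throughout the bound phase, the strands recognize each other: they bind in register, and all loops and slippages are of logarithmic size. We prove that the denaturation transition is never of first order, and that it is at least of second order when cooperativity is strong. For strands of different lengths we identify the threshold between a regime in which the excess of bases condenses in a single loop and a regime in which it pulls a macroscopic domain out of register. The proofs rest on writing the partition function as a scalar product, which bounds the free energy gained by complementarity from below by the information rate of a deletion channel.
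\end{abstract}

\maketitle

\section{Introduction}

The Poland-Scheraga (PS) model \cite{PS} describes DNA denaturation under the rule that the $i$-th base of one strand can pair only with the $i$-th base of the other. Recognition between the strands is thus put in by hand. Garel and Orland \cite{GO03,GO04} dropped this rule and asked whether the base sequence alone can overcome the large entropy of misaligned pairings. Their simulations of the resulting generalized Poland-Scheraga (gPS) model indicate that, for realistic parameters, it does.

Mathematical work on the gPS model has dealt with other types of strands. The homogeneous model was solved in \cite{GK} by means of a bivariate renewal process. Besides denaturation it has condensation transitions, predicted in \cite{NG}, and Berger, Giacomin and Khatib \cite{BGK18} proved that in the condensed regime the excess of bases forms one big loop or one unbound end. Disorder has been studied for IID pair energies \cite{BGK20} and for two independent sequences \cite{Leg,BL}. Energies built from a \emph{single} sequence are singled out in \cite{BGK20} as the natural choice for DNA and as a hard one, and they are also the subject of a remark in \cite{BL}. The difficulty is that each base is seen by both strands. Moreover, the misaligned trajectories form a directed polymer in a strongly correlated environment, whose free energy is unknown.

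In this work we analyze the single sequence model. We show that recognition holds up to the melting point, however weak the preference for complementary pairs is. We then use this to exclude a first order denaturation transition and to locate the excess of bases. To our knowledge these are the first rigorous results on the phase diagram of this model.

\subsection{The model and some basic facts}

Let $K(n)=L(n)n^{-(2+\alpha)}$, with $\alpha>0$, $L(\cdot)$ slowly varying and $\sum_{n,m\ge1}K(n+m)=1$. We denote by $\bP$ the law of the bivariate renewal $\tau$ with $\tau_0=(0,0)$ and $\bP(\tau_1=(n,m))=K(n+m)$. The points $\tau_1,\tau_2,\dots$ are the \emph{contacts}. An increment $(n,m)$ is a \emph{loop} of length $n+m$; we use this word also for $(1,1)$.

Let $x\mapsto\bar x$ be the complementation on the alphabet $\{\mathtt A,\mathtt T,\mathtt G,\mathtt C\}$. A bond between a base $x$ and a base $\bar y$ has weight $e^h\kappa(x,y)$, where $h\in\mathbb R$ is the pinning parameter. For words $u$ and $v$ of lengths $N$ and $M$, the partition function of the strands $u$ and $\bar v$ is
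\begin{equation}\label{eq:Z}
Z(u,v):=\sum_{n\ge1}\ \sum_{\substack{0=i_0<\dots<i_n=N\\ 0=j_0<\dots<j_n=M}}\ \prod_{l=1}^n e^h\,K(i_l-i_{l-1}+j_l-j_{l-1})\,\kappa(u_{i_l},v_{j_l})\,,
\end{equation}
and it is equal to $1$ for two empty words. The product in \eqref{eq:Z} is the \emph{weight} $W(\tau)$ of the trajectory $\tau=\{(i_l,j_l)\}_{1\le l\le n}$, and we set $|\tau|:=n$. For $\kappa\equiv1$ this is the constrained model of \cite{GK,BGK18}.

Let $\go=(\go_i)_{i\ge1}$ be an IID sequence of bases with marginal $\mu$ and law $\bbP$. We write $\go_{(a,b]}:=\go_{a+1}\cdots\go_b$ and
\[
Z_{N,M}:=Z(\go_{(0,N]},\go_{(0,M]})\,,\qquad Z_{(a,b]}:=Z(\go_{(a,b]},\go_{(a,b]})\,,\qquad Z_N:=Z_{N,N}\,.
\]
The polymer measure is $\bP_{N,M}(\tau):=W(\tau)/Z_{N,M}$. An index $h$ is added when needed. We assume throughout:
\begin{itemize}
\item[(H1)] $\mu(x)=\mu(\bar x)>0$ for every base $x$;
\item[(H2)] the matrix $\kappa$ is symmetric and positive definite, and $\kappa(\bar x,\bar y)=\kappa(x,y)>0$;
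\item[(H3)] $K(n)=\int_{[0,1)}z^{n-2}\,\nu(dz)$ for $n\ge2$, where $\nu$ is a positive measure and $0^0=1$.
\end{itemize}
Assumption (H1) says that the two strands have the same law (Chargaff's second rule); the GC content is arbitrary. Assumption (H2) holds for the Watson-Crick weights
\begin{equation}\label{eq:WC}
\kappa(x,y)=\exp\big(\beta E_x\ind_{x=y}\big)\,,\qquad E_{\mathtt A}=E_{\mathtt T}>0\,,\quad E_{\mathtt G}=E_{\mathtt C}>0\,,
\end{equation}
for every $\beta>0$. Assumption (H3) holds for $K(n)=cn^{-(2+\alpha)}$, since $\Gamma(2+\alpha)n^{-(2+\alpha)}=\int_0^\infty e^{-ny}y^{1+\alpha}dy$. If it holds for $K_*$, then it holds for
\begin{equation}\label{eq:coop}
K(n)=(1-\zeta)\ind_{n=2}+\zeta K_*(n)\,,\qquad \zeta\in(0,1]\,.
\end{equation}
Here $\zeta$ is the cooperativity parameter, which is of order $10^{-5}$ in applications \cite{GO04}.

Since $Z_{N+N'}\ge Z_NZ_{(N,N+N']}$, Kingman's theorem gives the free energy
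\begin{equation}\label{eq:F}
\tf(h):=\lim_{N\to\infty}\frac1N\log Z_N=\sup_N\frac1N\bbE\log Z_N\qquad \bbP\text{-a.s. and in }L^1.
\end{equation}
It is convex and non-decreasing, and the one-loop trajectory shows that it is non-negative. It vanishes for $h\le-\log\km$, where $\km$ is the largest entry of $\kappa$, and it is positive for large $h$. The denaturation point is $h_c:=\sup\{h:\tf(h)=0\}$, and $h>h_c$ is the \emph{bound phase}.

\subsection{Competing binding strategies}

A contact $(i,j)$ is \emph{native} if $i=j$, and $D(\tau)$ denotes the number of native contacts. The PS model keeps only the trajectories whose contacts are all native. Far from the diagonal, on the other hand, the strands look unrelated. With $\go'$ an independent copy of $\go$, we therefore introduce
\[
\find(h):=\lim_{n\to\infty}\frac1n\bbE\log Z(\go_{(0,n]},\go'_{(0,n]})\,,\qquad
\finf(h):=\sup_{n,m\ge1}\frac1n\bbE\log Z(\go_{(0,n]},\go'_{(0,m]})\,.
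\]
The first quantity is the free energy of independent strands of equal length, as in \cite{Leg,BL}. The second is the best free energy per base that a strand can obtain from an unrelated strand of any length. We have $0\le\find\le\finf$.

A third model serves as an intermediary. Write a base as $x=(\xi,\gs)$, where $\xi\in\{\mathtt{AT},\mathtt{GC}\}$ is its \emph{class} and $\gs\in\{-1,1\}$ is its \emph{sign}, so that $\bar x=(\xi,-\gs)$. By (H1), the signs $\gs_i$ of the $\go_i$ are uniform and independent of the classes $\xi_i$. By (H2),
\begin{equation}\label{eq:k01}
\kappa\big((\xi,\gs),(\xi',\gs')\big)=\kappa_0(\xi,\xi')+\gs\gs'\kappa_1(\xi,\xi')\,,\qquad |\kappa_1|<\kappa_0\,.
\end{equation}
Testing $\kappa$ on vectors that are even or odd in $\gs$ shows that the $2\times2$ matrices $\kappa_0$ and $\kappa_1$ are positive definite. The \emph{reduced model} is obtained by replacing $\kappa$ with $\kappa_0$, so it cannot tell a base from its complement. Its weights, partition functions, free energy and critical point are denoted by $W^\circ$, $Z^\circ$, $\fo$ and $h_c^\circ$.

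\subsection{Main results I: polymer trajectories}

In the next two statements the origin is treated as a native contact when we speak of consecutive or last native contacts. Let $E_{a,b}$ be the event that $(a,a)$ and $(b,b)$ are consecutive native contacts.

\begin{theorem}\label{th:register}
For every $h>h_c$ we have $\tf(h)>\find(h)$, and there are $c,C>0$ such that
\begin{equation}\label{eq:register}
\bbE\,\bP_{N,M}(E_{a,b})\le Ce^{-c(b-a)}\qquad\text{for all } 0\le a<b\le N\le M\,.
\end{equation}
Moreover:
\begin{enumerate}
\item $\liminf_N\frac1N\bbE\,\bE_{N,N}[D(\tau)]>0$;
\item there is $C'>0$ such that, $\bbP$-a.s., with $\bP_{N,N}$-probability tending to one all loops have length at most $C'\log N$ and all contacts $(i,j)$ satisfy $|i-j|\le C'\log N$.
\end{enumerate}
\end{theorem}

So there is no misaligned phase between the double helix and the denatured state. The homogeneous model behaves differently: for $M=N$ its bound trajectory is a random walk bridge with exponential tails \cite{GK}, so slippages are of order $\sqrt N$.

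We turn to the question of \cite{BGK18} and take $M>N$. Let $(N-\cR,N-\cR)$ be the last native contact, and let $\cM$ be the largest increment of the second coordinate after it.

\begin{theorem}\label{th:excess}
Let $h>h_c$.
\begin{enumerate}
\item If $\tf(h)>\finf(h)$, there are $c,C>0$ such that
\[
\sup_{M>N\ge1}\bbE\,\bP_{N,M}(\cR>r)\le Ce^{-cr}\,,\qquad
\lim_{r\to\infty}\ \sup_{M>N\ge1}\bbE\,\bP_{N,M}\big(|\cM-(M-N)|>r\big)=0\,.
\]
\item If $\tf(h)<\finf(h)$ and $M/N\to\gamma\in(1,\infty)$, there is $c>0$ such that, $\bbP$-a.s., with $\bP_{N,M}$-probability tending to one at least $cN$ contacts follow the last native one.
\end{enumerate}
\end{theorem}

In case (1) the whole excess, up to $O(1)$ bases, condenses in one loop at the end of the molecule. Unlike the homogeneous helix of \cite{BGK18}, the helix absorbs none of it. This condensation occurs with quenched disorder, whereas in the one-dimensional models of \cite{GH} disorder removes the big loop. In case (2) a macroscopic part of the short strand leaves its native partner.

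Both cases occur. For (1) see Proposition~\ref{th:coop} below. For (2), fix $h>0$ and let $\beta\searrow0$ in \eqref{eq:WC}. Then $\tf$ converges to the homogeneous free energy at length ratio one, and $\finf$ converges to its supremum over all ratios, which is strictly larger \cite{GK}. The borderline case $\tf=\finf$ is not treated here.

\section{Main results II: estimates on the free energy}

\subsection{On the gain due to complementarity}

All our results derive from the following comparison. We write $\partial^\pm$ for one-sided derivatives in $h$.

\begin{theorem}\label{th:gap}
For every $h$ and all $n,m\ge1$,
\begin{equation}\label{eq:chain}
\bbE\log Z(\go_{(0,n]},\go'_{(0,m]})\le\frac{n+m}2\,\fo(h)\qquad\text{and}\qquad\fo(h)\le\tf(h)\,.
\end{equation}
Moreover, for every $\rho>0$ there is $c(\rho)>0$, depending only on $\rho$ and $\kappa$, such that
\begin{equation}\label{eq:gap}
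\partial^-\fo(h)\ge\rho\quad\Longrightarrow\quad\tf(h)\ge\fo(h)+c(\rho)\,.
\end{equation}
In particular $\find(h)\le\fo(h)<\tf(h)$ for every $h>h_c$.
\end{theorem}

\subsection{On the denaturation transition}

By \eqref{eq:chain} we always have $h_c\le h_c^\circ$.

\begin{theorem}\label{th:melt}
\leavevmode
\begin{enumerate}
\item The denaturation transition is never of first order: $\partial^+\tf(h_c)=0$.
\item If $h_c<h_c^\circ$, there is $C>0$ such that $\tf(h)\le C(h-h_c)^2$ for all $h\ge h_c$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{th:coop}
Fix $\mu$, $\kappa$ and $K_*$, and let $K$ be given by \eqref{eq:coop}. If $\zeta$ is small enough, then $h_c<h_c^\circ$.
\end{proposition}

For $h\in(h_c,h_c^\circ]$, \eqref{eq:chain} gives $\finf(h)=0<\tf(h)$. In this window complementary strands bind, unrelated ones do not, and Theorem~\ref{th:excess}(1) applies.

Theorem~\ref{th:melt} should be compared with two solvable approximations. The homogeneous gPS model has a first order transition when $\alpha>1$ \cite{GK}. The PS approximation of \eqref{eq:WC} with $E_{\mathtt A}=E_{\mathtt G}$ is homogeneous with loop exponent $2+\alpha$, so it has a first order transition for every $\alpha>0$, as in \cite{KMP}. Both therefore predict the wrong order.

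A quadratic bound was proven for the disordered PS model in \cite{GT}. For independent strands it was proven in \cite{Leg}, under an assumption that excludes finite alphabets. Our bound, like these, does not identify the critical behavior; for the PS model see the prediction in \cite{DR}.

\subsection{Ideas of the proofs and plan of the paper}

Under (H2) and (H3), $Z(u,v)$ is a scalar product $\langle\Phi_u,\Phi_v\rangle$. This reflection positivity is the principle behind convolution and local alignment kernels \cite{Hau,SVUA}, and writing loop weights as mixtures of exponentials is the Fixman-Freire scheme used in \cite{GO04}. It implies that, given a hidden variable, the two strands choose their paired positions independently and with the same law. We deduce that $\bbE\log(Z_N/Z_N^\circ)$ dominates the information that a noisy deletion channel transmits about the signs.

Jeong and Pernice \cite{JP} proved that uniform inputs have a positive rate for IID deletions, and Guruswami and Li \cite{GL} constructed codes of positive rate for oblivious deletions. We need uniform inputs, noise, and deletions with an arbitrary law, and we give a direct proof. It uses a quadratic statistic whose strength diverges logarithmically, an idea from the study of marginal disorder \cite{GLT,Lac}; see also \cite{ACHZ}.

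Theorem~\ref{th:melt} uses the rare stretch strategy of \cite{BG,GT}. A finite alphabet cannot be shifted, and substituting a base may destroy non-native bonds. We instead \emph{insert} long runs of one base. A run yields a gain linear in its length at a native contact, while its average cost elsewhere is sublinear.

Sections~\ref{sec:gap} to \ref{sec:excess} prove Theorems~\ref{th:gap}, \ref{th:register}, \ref{th:melt} and \ref{th:excess}, in this order. Proposition~\ref{th:coop} is proven in the Appendix.

\smallskip

Two elementary bounds are used repeatedly. First, changing one base changes $\log Z$ by a bounded amount. So for strands of lengths $n$ and $m$, complementary or independent, McDiarmid's inequality gives
\begin{equation}\label{eq:conc}
\bbP\big(|\log Z-\bbE\log Z|>x\big)\le2e^{-cx^2/(n+m)}\,,
\end{equation}
and the same holds for $Z^\circ$. Second, by (H3) the sequence $K$ is non-increasing and log-convex. Hence $d_\ell:=\log(K(\ell)/K(\ell+1))$ is non-increasing and $\ell d_{2\ell}\le\log(K(\ell)/K(2\ell))=O(1)$. Summing the bound $d_\ell=O(1/\ell)$, we find $C_0$ such that
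\begin{equation}\label{eq:K}
K(\ell+j)\le K(\ell)\le(1+j/\ell)^{C_0}K(\ell+j)\qquad\text{for }\ell\ge2,\ j\ge0\,.
\end{equation}
The constants $c,C>0$ may change from line to line.

\section{The free energy gap: proof of Theorem~\ref{th:gap}}\label{sec:gap}

\subsection{The partition function as a scalar product}

Let $B(x,y)=\sum_aq_a(x)q_a(y)$ be a positive semidefinite matrix, where $a$ ranges over a finite set, and let $Z^B$ be \eqref{eq:Z} with $B$ in place of $\kappa$. Consider the sequences $w=((z_1,a_1),\dots,(z_n,a_n))$ of arbitrary length $n=n(w)\ge1$. Let $\lambda$ be the measure whose restriction to length $n$ is $e^{hn}(\nu\otimes\text{counting})^{\otimes n}$. For a word $u$ of length $N$ and $\mathbf i=(0=i_0<\dots<i_n=N)$, set
\begin{equation}\label{eq:Phi}
\Phi_{u,\mathbf i}(w):=\ind_{n(w)=n}\prod_{l=1}^nz_l^{\,i_l-i_{l-1}-1}q_{a_l}(u_{i_l})\,,\qquad\Phi_u:=\sum_{\mathbf i}\Phi_{u,\mathbf i}\,.
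\end{equation}
By (H3), $\int\Phi_{u,\mathbf i}\Phi_{v,\mathbf j}\,d\lambda$ is the weight of the trajectory $\{(i_l,j_l)\}_l$ if $\mathbf i$ and $\mathbf j$ have the same length, and it is zero otherwise. Hence $Z^B(u,v)=\int\Phi_u\Phi_v\,d\lambda$.

\begin{lemma}\label{th:pos}
If $B$ and $B'-B$ are positive semidefinite, then
\[
Z^B(u,v)^2\le Z^B(u,u)\,Z^B(v,v)\qquad\text{and}\qquad Z^B(u,u)\le Z^{B'}(u,u)\,.
\]
\end{lemma}

\begin{proof}
The first bound is the Cauchy-Schwarz inequality. For the second, represent $B'$ by adding vectors to the family $(q_a)$. This only enlarges the domain of integration in $\int\Phi_u^2\,d\lambda$.
\end{proof}

\subsection{Averaging over the signs}

Let $\bbE_\gs$ be the expectation over the signs, with the classes fixed.

\begin{lemma}\label{th:avg}
Every trajectory contributing to $Z_{N,M}$ satisfies $\bbE_\gs W(\tau)\le2^{D(\tau)}W^\circ(\tau)$.
\end{lemma}

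\begin{proof}
A native contact carries the factor $\kappa_0+\kappa_1\le2\kappa_0$, which does not depend on the signs. Expand the product over the non-native contacts using \eqref{eq:k01}. It suffices to show that $\bbE_\gs\prod_{(i,j)\in S}\gs_i\gs_j=0$ for every non-empty set $S$ of non-native contacts. Let $(i,j)$ be the last element of $S$. Both coordinates increase strictly along $\tau$ and $i\ne j$, so $\gs_{\max(i,j)}$ appears exactly once in the product.
\end{proof}

For independent strands, averaging over the signs of both sequences turns $Z$ into $Z^\circ$ exactly. Jensen's inequality, Lemma~\ref{th:pos} and \eqref{eq:F} for the reduced model then give
\[
\bbE\log Z(\go_{(0,n]},\go'_{(0,m]})\le\bbE\log Z^\circ(\go_{(0,n]},\go'_{(0,m]})\le\tfrac12\bbE\log Z_n^\circ+\tfrac12\bbE\log Z_m^\circ\le\frac{n+m}2\,\fo\,.
\]
Lemma~\ref{th:pos} also gives $Z_N^\circ\le Z_N$. This proves \eqref{eq:chain}.

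\subsection{An information inequality}

Fix $\theta\in(0,1)$. Let $i_1<\dots<i_n$ be random indices with an arbitrary law, independent of the uniform signs $\gs$. Set $s_l:=\gs_{i_l}\eta_l$, where the $\eta_l$ are IID signs of mean $\theta$, independent of everything else. Given the indices, $s$ is uniform on $\{-1,1\}^n$.

Let $\langle\cdot\rangle$ be the uniform average on $\{-1,1\}^n$, and let $E$ be the expectation over the indices. The density of $s$ given $\gs$, and the mutual information, are
\begin{equation}\label{eq:info}
f_\gs(s)=E\prod_{l=1}^n(1+\theta s_l\gs_{i_l})\,,\qquad I(\gs;s)=\bbE_\gs\langle f_\gs\log f_\gs\rangle\,.
\end{equation}

\begin{proposition}\label{th:channel}
For every $\gep>0$ there are $c_1=c_1(\gep,\theta)>0$ and $N_0=N_0(\gep,\theta)$ with the following property. If $N\ge N_0$, $n\ge\gep N$ and the indices lie in $\{1,\dots,N\}$, then $I(\gs;s)\ge c_1N$.
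\end{proposition}

\begin{proof}
We use Bonami's inequality \cite[Th.~9.21]{OD}: a polynomial $Q$ of degree two in uniform signs satisfies $\|Q\|_p\le(p-1)\|Q\|_2$ for $p\ge2$.

\smallskip\noindent
{\bf First step: one block.}
Let $A$ and $\ell\ge2$ be positive integers. Suppose that there are $\ell$ indices, and that they lie in a fixed interval of $A\ell$ integers. We claim that
\begin{equation}\label{eq:block}
I(\gs;s)\ge J(\ell,A):=\frac{\theta^2\sqrt{\log(\ell/2)}}{144\,e\,A}-\log2\,.
\end{equation}
For $l<l'$ set $m_{ll'}:=\langle f_\gs s_ls_{l'}\rangle=\theta^2E[\gs_{i_l}\gs_{i_{l'}}]$, and let $S:=(\sum_{l<l'}m_{ll'}^2)^{1/2}$. These are functions of $\gs$.

If $S>0$, the polynomial $Q(s):=S^{-1}\sum_{l<l'}m_{ll'}s_ls_{l'}$ satisfies $\langle Q^2\rangle=1$ and $\langle f_\gs Q\rangle=S$. By Bonami's inequality $\langle|Q|^p\rangle\le p^p\le e^pp!$ for integers $p\ge1$, so $\langle e^{Q/(2e)}\rangle\le2$. The entropy inequality $\langle f\log f\rangle\ge\langle fg\rangle-\log\langle e^g\rangle$, with $g=Q/(2e)$, yields
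\begin{equation}\label{eq:level2}
\langle f_\gs\log f_\gs\rangle\ge\frac S{2e}-\log2\,.
\end{equation}
This is trivially true also for $S=0$.

Each $m_{ll'}$ has degree two in $\gs$, so $\|S^2\|_2\le\sum\|m_{ll'}\|_4^2\le9\,\bbE_\gs S^2$. By H\"older's inequality $\bbE_\gs S^2\le(\bbE_\gs S)^{2/3}(\bbE_\gs S^4)^{1/3}$, and therefore
\begin{equation}\label{eq:KK}
\bbE_\gs S\ge\frac19\big(\bbE_\gs S^2\big)^{1/2}\,,\qquad\text{where}\quad\bbE_\gs S^2=\theta^4\sum_{d\ge1}\ \sum_{l\le\ell-d}\ \sum_{a<b}P(i_l=a,\,i_{l+d}=b)^2\,.
\end{equation}
Fix $d\le\ell/2$. Since $\sum_l(i_{l+d}-i_l)\le dA\ell$, at most $\ell/4$ values of $l$ have $i_{l+d}-i_l>4Ad$. So at least $\ell/4$ values have $i_{l+d}-i_l\le4Ad$. Thus the probabilities in \eqref{eq:KK} with $b-a\le4Ad$ add up to at least $\ell/4$, and there are at most $\ell\cdot A\ell\cdot4Ad$ of them. By the Cauchy-Schwarz inequality their squares add up to at least $1/(64A^2d)$.

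Summing over $d\le\ell/2$ gives $\bbE_\gs S^2\ge\theta^4\log(\ell/2)/(64A^2)$. With \eqref{eq:level2} and \eqref{eq:KK}, this proves \eqref{eq:block}.

\smallskip\noindent
{\bf Second step: coarse graining.}
Let $A:=\lceil12/\gep\rceil$, and fix $\ell$ such that $\gep J(\ell,A)\ge16$. Cut $s$ into $k:=\lfloor n/\ell\rfloor$ blocks $s^{(1)},\dots,s^{(k)}$ of length $\ell$, discarding the remainder. For large $N$ we have $k\ge\gep N/(2\ell)$.

Set $\Gamma_r:=\lceil i_{r\ell}/\ell\rceil$ and $\Gamma_0:=0$. The sequence $\Gamma$ is non-decreasing and bounded by $\lceil N/\ell\rceil$. It therefore takes at most $2^{k+\lceil N/\ell\rceil}$ values, and its entropy satisfies $H(\Gamma)\le3N/\ell$.

Given $\Gamma$, the indices of block $r$ lie in a fixed interval of $(\Gamma_r-\Gamma_{r-1}+1)\ell$ integers. Since $\sum_r(\Gamma_r-\Gamma_{r-1}+1)\le3N/\ell$, this length exceeds $A\ell$ for at most $3N/(A\ell)\le k/2$ blocks. Moreover, given $\Gamma$, the signs $\gs$ are still uniform and independent of the indices, and the blocks $s^{(r)}$ are independent. The chain rule, the subadditivity of conditional entropy and \eqref{eq:block} give
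\[
I(\gs;s)\ge I(\gs;s\,|\,\Gamma)-H(\Gamma)\ge\sum_{r=1}^kI(\gs;s^{(r)}\,|\,\Gamma)-\frac{3N}\ell\ge\frac k2J(\ell,A)-\frac{3N}\ell\ge\frac N\ell\,.\qedhere
\]
\end{proof}

\subsection{Proof of \eqref{eq:gap}}

Choose $\theta\in(0,1)$ such that $\kappa_1-\theta^2\kappa_0$ is positive semidefinite. By Lemma~\ref{th:pos}, replacing $\kappa$ with $\kappa_0(\xi,\xi')(1+\theta^2\gs\gs')$ can only decrease $Z_N$.

The matrix $\kappa_0$ is $2\times2$, positive definite, and has positive entries. Its Cholesky decomposition therefore gives $\kappa_0(\xi,\xi')=\sum_{a=1,2}q_a(\xi)q_a(\xi')$ with $q_a\ge0$. Use these vectors in \eqref{eq:Phi}, with $u=\go_{(0,N]}$. Then
\[
\pi(dw):=\frac{\Phi_u(w)^2}{Z_N^\circ}\,\lambda(dw)\qquad\text{and}\qquad P_w(\mathbf i):=\frac{\Phi_{u,\mathbf i}(w)}{\Phi_u(w)}
\]
are probability measures, the second for $\pi$-almost every $w$. They depend on the classes but not on the signs. Let $f_{w,\gs}$ and $I_w$ be the quantities \eqref{eq:info} for the index law $P_w$. We obtain
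\[
\frac{Z_N}{Z_N^\circ}\ge\int\pi(dw)\sum_{\mathbf i,\mathbf j}P_w(\mathbf i)P_w(\mathbf j)\prod_{l=1}^{n(w)}(1+\theta^2\gs_{i_l}\gs_{j_l})=\int\pi(dw)\,\langle f_{w,\gs}^2\rangle\,.
\]
We apply Jensen's inequality to $\pi$, and again in the form $\log\langle f^2\rangle\ge\langle f\log f\rangle$. Since $I_w\ge0$, Proposition~\ref{th:channel} gives, for large $N$,
\[
\bbE\log Z_N-\bbE\log Z_N^\circ\ge\bbE\int I_w\,\pi(dw)\ge c_1(\rho/2,\theta)\,N\;\bbE\,\pi\big(n(w)\ge\rho N/2\big)\,.
\]
Now $\bbE\int n(w)\pi(dw)=\partial_h\bbE\log Z_N^\circ$, which by convexity is at least $(\rho-o(1))N$. Since $n(w)\le N$, it follows that $\liminf_N\bbE\,\pi(n(w)\ge\rho N/2)\ge\rho/2$. This proves \eqref{eq:gap}.

Finally, let $h>h_c$. If $\fo(h)=0$, then $\fo(h)<\tf(h)$ trivially. If $\fo(h)>0$, then $\partial^-\fo(h)>0$ by convexity and \eqref{eq:gap} applies. \qed

\section{Binding in register: proof of Theorem~\ref{th:register}}\label{sec:register}

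The inequality $\tf>\find$ is part of Theorem~\ref{th:gap}, which also gives $\gd:=(\tf-\fo)/4>0$. Let $n:=b-a$, and let $Z_n^{\rm exc}\le Z_n$ be the total weight of the trajectories ending at $(n,n)$ that have no other native contact. By conditioning on $(a,a),(b,b)\in\tau$ and using translation invariance, we get $\bbE\,\bP_{N,M}(E_{a,b})\le\bbE[Z_n^{\rm exc}/Z_n]$.

By Lemma~\ref{th:avg} we have $\bbE_\gs Z_n^{\rm exc}\le2Z_n^\circ$, and $Z_n^\circ$ does not depend on the signs. Therefore
\[
\bbE\bigg[\frac{Z_n^{\rm exc}}{Z_n}\bigg]\le\bbP\big(Z_n<e^{n(\tf-\gd)}\big)+\bbP\big(Z_n^\circ>e^{n(\fo+\gd)}\big)+2e^{-2\gd n}\,.
\]
Both probabilities are exponentially small by \eqref{eq:F} and \eqref{eq:conc}. This proves \eqref{eq:register}.

For (2), sum \eqref{eq:register} over the pairs with $b-a>\frac12C'\log N$. For large $C'$ the sum is $O(N^{-2})$, so the $\bP_{N,N}$-probability of such a gap tends to zero $\bbP$-a.s. Between consecutive native contacts $(a,a)$ and $(b,b)$, loop lengths and slippages are at most $2(b-a)$, and (2) follows.

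For (1), and for later use, set
\[
\sn_N(h):=\bbE\,\bE_{N,N,h}|\tau|\,,\qquad\sd_N(h):=\bbE\,\bE_{N,N,h}D(\tau)\,.
\]
For any $h'$, Lemma~\ref{th:avg} shows that $Z_{N,h}\,\bE_{N,N,h}[e^{(h'-h)|\tau|}2^{-D(\tau)}]$ has $\bbE_\gs$-expectation at most $Z^\circ_{N,h'}$. Two applications of Jensen's inequality give
\begin{equation}\label{eq:native}
\sd_N(h)\log2\ \ge\ \bbE\log Z_{N,h}+(h'-h)\,\sn_N(h)-N\fo(h')\,.
\end{equation}
With $h'=h$ we get $\liminf_N\sd_N(h)/N\ge(\tf(h)-\fo(h))/\log2>0$. \qed

\section{The denaturation transition: proof of Theorem~\ref{th:melt}}\label{sec:melt}

\subsection{Two preliminary bounds}

The first is the rare stretch estimate of \cite{BG,GT}, for stretches of variable length.

\begin{lemma}\label{th:rare}
Let $h=h_c$ and $\gd>0$. There is $C_\gd$ such that, for all $T\ge1$ and all $x$ for which $p:=\bbP(\max_{1\le n\le T}\log Z_n\ge x)>0$,
\[
x\le(2+\alpha+\gd)\log(T/p)+C_\gd\,.
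\]
\end{lemma}

\begin{proof}
Let $a_r:=r(T+1)$. Call $r\ge1$ good if $\log Z_{(a_r,b]}\ge x$ for some $b\in(a_r,a_r+T]$. Let $r_1<r_2<\cdots$ be the good indices, let $b_1,b_2,\dots$ be corresponding values of $b$, and set $r_0=b_0=0$. The differences $r_l-r_{l-1}$ are IID with mean $1/p$.

Keep only the trajectories that go from $(b_{l-1},b_{l-1})$ to $(a_{r_l},a_{r_l})$ in one loop, for every $l$. Since $K(n)\ge c_\gd n^{-(2+\alpha+\gd)}$,
\[
\log Z_{b_m}\ge\sum_{l=1}^m\Big(x-C_\gd-(2+\alpha+\gd)\log\big(T(r_l-r_{l-1})\big)\Big)\,.
\]
The left-hand side is a.s.\ $o(m)$, because $b_m=O(m)$ and $\tf(h_c)=0$. The law of large numbers and the bound $\bbE\log r_1\le\log(1/p)$ conclude the proof.
\end{proof}

Since $\kappa$ is positive definite, there is a base $\sg$ with $\kappa(\sg,\sg)=\km$. Let $\sg^k$ be the word made of $k$ copies of $\sg$.

\begin{lemma}\label{th:run}
There is $c_*>0$ such that $\log Z_{h_c}(\sg^k,\sg^k)\ge c_*k$ for all large $k$.
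\end{lemma}

\begin{proof}
This is a homogeneous partition function with pinning parameter $h_c+\log\km$. The homogeneous free energy is positive when this parameter is positive \cite{GK}. So it suffices to show that $h_c>-\log\km$.

The largest entry $\kappa^\circ_{\max}$ of $\kappa_0$ is on the diagonal, where $\kappa_1>0$, so $\kappa^\circ_{\max}<\km$. By the proof of Lemma~\ref{th:avg}, we bound $\bbE Z_N$ from above by giving weight $e^h\km$ to native contacts and $e^h\kappa^\circ_{\max}$ to the others. From any point, the next point of the renewal is on the diagonal with probability at most $p_*:=\max_d\bP(\tau_1^{(1)}-\tau_1^{(2)}=d)<1$.

If $e^h(p_*\km+(1-p_*)\kappa^\circ_{\max})\le1$, the step weights thus form a sub-Markov kernel. Then $\bbE Z_N\le1$ and $\tf(h)=0$. This condition holds for some $h>-\log\km$.
\end{proof}

\subsection{Smoothing by insertions}

\begin{proposition}\label{th:insert}
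For every $\eta>0$ there are $C_\eta>0$ and $\Delta_\eta\in(0,1]$ with the following property. If $h\in(h_c,h_c+\Delta_\eta]$ and $\sd_N(h)\ge\eta\,\sn_N(h)$ for all large $N$, then $\tf(h)\le C_\eta(h-h_c)^2$.
\end{proposition}

\begin{proof}
Take $h\in(h_c,h_c+1]$ satisfying the hypothesis, and $N$ so large that $\sd_N\ge\eta\sn_N$ and $\bbE\log Z_{N,h}\ge0$. The constants below depend neither on $h$ nor on $N$.

\smallskip\noindent
{\bf First step: few loops are long.}
Let $n_R(\tau)$ be the number of loops longer than $R$. Set $\lambda_R:=-\log\bP(\tau_1^{(1)}+\tau_1^{(2)}>R)$ and $C_1:=\log(2e^{h_c+1}\km)$. The step weights $\frac12K(n+m)\exp(\lambda_R\ind_{n+m>R})$ add up to at most one, so
\[
\sum_\tau W_h(\tau)\,e^{\lambda_Rn_R(\tau)-C_1|\tau|}\le1\,.
\]
By Jensen's inequality,
\begin{equation}\label{eq:long}
\lambda_R\,\bbE\,\bE_{N,N,h}[n_R]\le C_1\sn_N-\bbE\log Z_{N,h}\le C_1\sn_N\,.
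\end{equation}
Fix $R$ such that $C_0C_1/\lambda_R\le\eta c_*/4$. Then fix $k$ such that Lemma~\ref{th:run} applies and $C_0R\log(1+k)\le\eta c_*k/4$.

\smallskip\noindent
{\bf Second step: the gain.}
Let $y_1,y_2,\dots$ be IID Bernoulli variables of parameter $\gep$, independent of $\go$, and let $y_0:=0$. Insert $\sg^k$ after $\go_i$ whenever $y_i=1$, and call the new sequence $\tilde\go$. The base $\go_i$ now has position $\tilde\imath:=i+k\sum_{r<i}y_r$. Let
\[
\tilde u:=\go_1\sg^{ky_1}\cdots\go_N\sg^{ky_N}\,,\qquad Y:=\log Z_{h_c}(\tilde u,\tilde u)\,.
\]

To a trajectory $\tau$ ending at $(N,N)$ we associate a set of trajectories for $\tilde u$. They consist of the points $(\tilde\imath,\tilde\jmath)$ with $(i,j)\in\tau$ and, for each native $(i,i)\in\tau$ with $y_i=1$, of an arbitrary trajectory from $(\tilde\imath,\tilde\imath)$ to $(\tilde\imath+k,\tilde\imath+k)$. These sets are disjoint, because $\tau$ is recovered from the contacts between original bases.

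Under this map, a loop from $(i,j)$ to $(i',j')$ of length $\ell$ is lengthened by at most $km$, where $m:=\sum_{i\le r<i'}y_r+\sum_{j\le r<j'}y_r$. By \eqref{eq:K}, the logarithm of its weight drops by at most $C_0m\log(1+k/\ell)$. The mean of $m$ is at most $\gep\ell$. So the mean drop is at most $C_0\gep k$ for every loop, and at most $C_0\gep R\log(1+k)$ if $\ell\le R$. On the other hand, each native contact $(i,i)$ gains at least $c_*ky_i$, by Lemma~\ref{th:run}.

Apply Jensen's inequality with respect to $\bP_{N,N,h}$, average over $y$ and $\go$, and use \eqref{eq:long}. This gives
\begin{align*}
\bbE Y-\bbE\log Z_{N,h}&\ge-(h-h_c)\sn_N+\gep c_*k\,\sd_N-C_0\gep\Big(R\log(1+k)+\frac{kC_1}{\lambda_R}\Big)\sn_N\\
&\ge\Big(\frac{\gep\eta c_*k}2-(h-h_c)\Big)\sn_N\,.
\end{align*}
We choose $\gep:=2(h-h_c)/(\eta c_*k)$, so that
\begin{equation}\label{eq:gain}
\bbE Y\ge\bbE\log Z_{N,h}\,.
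\end{equation}
Let $p_0:=\mu(\sg)$, which is at most $1/2$ by (H1). We choose $\Delta_\eta$ so small that $\gep p_0^{-k}\le1/4$.

\smallskip\noindent
{\bf Third step: the cost.}
Write $\go=\sg^{G_0}x_1\sg^{G_1}x_2\cdots$ with $x_l\ne\sg$. The $x_l$ and the $G_l$ are independent, and $\bbP(G_l=r)=(1-p_0)p_0^r$. In $\tilde\go$ the $x_l$ are unchanged. Each $G_l$ is independently increased by $k$ times a binomial variable with parameters $G_l+1$ and $\gep$ (with $G_0$ in place of $G_0+1$ when $l=0$). For $l\ge1$, the density of the new law with respect to the old one is
\[
\varphi(r)=\sum_{0\le m\le r/k}p_0^{-km}\binom{r-km+1}m\gep^m(1-\gep)^{r-km+1-m}\,.
\]
Hence $(1-\gep)^{r+1}\le\varphi(r)\le(1+\gep p_0^{-k})^{r+1}$, and the same bounds hold for $l=0$. It follows that
\[
|\varphi(r)-1|\le\gep p_0^{-k}(r+1)(5/4)^r\,.
\]
Since $p_0(5/4)^2<1$, the relative entropy of one run is at most $\bbE[(\varphi(G_l)-1)^2]\le C\gep^2$. The first $T$ bases are a function of $G_0,x_1,\dots,G_{T-1},x_T$. So the relative entropy of $\tilde\go_{(0,T]}$ with respect to $\go_{(0,T]}$ is at most $C\gep^2T$.

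Let $T:=(k+1)mN$, and consider the event that $\max_{n\le T}\log Z_{n,h_c}\ge m(\bbE Y-1)$. The sequence $\tilde\go$ starts with $m$ IID copies of $\tilde u$, of total length at most $T$. By super-additivity and the law of large numbers, $\tilde\go$ realizes the event with probability at least $1/2$ when $m$ is large. By the entropy inequality, its probability $p$ for $\go$ satisfies $\log(1/p)\le2(C\gep^2T+\log2)$.

Apply Lemma~\ref{th:rare} with $\gd=1$, divide by $m$, and let $m\to\infty$. We obtain $\bbE Y\le1+C\gep^2N$. Combining this with \eqref{eq:gain} and letting $N\to\infty$ gives $\tf(h)\le C\gep^2$.
\end{proof}

\subsection{Conclusion}

For (2), take $h'=h_c^\circ$ in \eqref{eq:native}. For $h\in(h_c,(h_c+h_c^\circ)/2)$ and large $N$ we get
\[
\sd_N(h)\log2\ge\tfrac12(h_c^\circ-h_c)\,\sn_N(h)\,.
\]
Proposition~\ref{th:insert} gives the quadratic bound near $h_c$. It extends to all $h\ge h_c$ because $\tf(h)\le h-h_c$.

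For (1), suppose that $\rho:=\partial^+\tf(h_c)>0$. We have $\partial^+\fo(h_c)=0$, since otherwise \eqref{eq:gap} would keep $\tf(h)$ bounded away from zero as $h\searrow h_c$. Hence there is $h'>h_c$ with $\fo(h')\le\rho(h'-h_c)/4$.

Let $h\in(h_c,(h_c+h')/2)$. By convexity $\sn_N(h)\ge2\rho N/3$ for large $N$, and then \eqref{eq:native} gives
\[
\sd_N(h)\log2\ge(h'-h_c)\Big(\frac{\sn_N(h)}2-\frac{\rho N}4\Big)\ge\frac{h'-h_c}8\,\sn_N(h)\,.
\]
So Proposition~\ref{th:insert} applies with a value of $\eta$ that does not depend on $h$. It yields $\tf(h)=O((h-h_c)^2)$, which contradicts $\rho>0$. \qed

\section{The excess of bases: proof of Theorem~\ref{th:excess}}\label{sec:excess}

In this section $h>h_c$ is fixed and $b_h:=\max(1,e^h\km)$.

\subsection{A strand facing an infinite unrelated strand}

Set $Z'_{a,m}:=Z(\go_{(0,a]},\go'_{(0,m]})$, $\cZ_a:=\sum_{m\ge1}Z'_{a,m}$ and $\cZ_0:=1$. Exponentially large values of $m$ may contribute to $\cZ_a$, so the next bound does not follow from \eqref{eq:conc} alone.

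\begin{lemma}\label{th:line}
For every $\gd>0$ there are $c,C>0$ such that $\bbP(\log\cZ_a>a\finf+\gd n)\le Ce^{-cn}$ for all $a\le n$.
\end{lemma}

\begin{proof}
Since $\cZ_a\le b_h^a$, we may assume that $a$ is large. We have
\[
\sum_{m\ge R}Z'_{a,m}\le b_h^a\,a\,\bP\big(\tau_1^{(2)}\ge R/a\big)\qquad\text{and}\qquad Z'_{a,1}\ge cK(a+1)\,.
\]
So for $R:=\lceil e^{C_2a}\rceil$, with $C_2$ large, $\log\cZ_a\le f+\log2$, where $f:=\log\sum_{m<R}Z'_{a,m}$.

We use the following inequality \cite[Th.~3.1 and Th.~6.7]{BLM}. Let $f$ be a function of independent variables, and let $f_j$ be its infimum over the $j$-th variable. If $\sum_j(f-f_j)^2\le v$, then $\mathrm{Var}f\le v$ and $\bbP(f>\bbE f+x)\le e^{-x^2/(2v)}$.

By Jensen's inequality, changing one base lowers $f$ by at most a constant times the Gibbs probability that this base is paired. At most $2a$ bases are paired, so we can take $v=Ca$. It therefore suffices to prove that
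\begin{equation}\label{eq:Ef}
\bbE f\le a\finf+Ca^{2/3}\,.
\end{equation}
Set $x:=\bbE f-a^{2/3}\le Ca$. We may assume that $x\ge0$. By Chebyshev's inequality $\bbP(f<x)\le Ca^{-1/3}$.

Let $U$ be uniform on $(0,e^x]$ and independent of the sequences. Define
\[
m_1:=R\wedge\inf\Big\{m:\ \sum_{m'\le m}Z'_{a,m'}\ge U\Big\}\,,
\]
and let $q$ be the law of $m_1$ given the sequences. For $m<R$ we have $q(m)\le e^{-x}Z'_{a,m}$. Also $Z'_{a,R}\ge cK(a+R)\ge e^{-Ca}$, and $m_1=R$ has probability at most $\bbP(f<x)$. Hence $\log(Z'_{a,m_1}/q(m_1))$ has mean at least $x-Ca^{2/3}$.

Restart from $(a,m_1)$ with a new uniform variable to define $m_2$, and so on. Given $\go$ and the uniform variables, $m_1+\dots+m_l$ is a stopping time for $\go'$, so all steps have the same law. Distinct sequences $(m_1,\dots,m_r)$ correspond to disjoint sets of trajectories. Jensen's inequality for the conditional law of $(m_1,\dots,m_r)$ therefore gives
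\[
\bbE\log\sum_{m\le rR}Z'_{ra,m}\ge r\big(x-Ca^{2/3}\big)\,.
\]
Each term satisfies $\bbE\log Z'_{ra,m}\le ra\finf$. So by \eqref{eq:conc} and a union bound, the left-hand side is at most $ra\finf+o(r)$ as $r\to\infty$ with $a$ fixed. This proves \eqref{eq:Ef}.
\end{proof}

\subsection{Trajectories without native contacts}

We return to complementary strands. Let $X_a$ be the total weight of the trajectories from the origin to $\{a\}\times\bbN$ with no native contact, and let $X_0:=1$. Set $\Lambda:=\max(\fo,\finf)\ge0$.

\begin{lemma}\label{th:nn}
For every $\gd>0$ there are $c,C>0$ such that $\bbP(\log X_a>a\Lambda+\gd n)\le Ce^{-cn}$ for all $a\le n$.
\end{lemma}

\begin{proof}
Fix an integer $J\ge1$ and $\gd'>0$. Call a piece of trajectory from $(i,j)$ to $\{i+b\}\times\bbN$ \emph{detached} if none of its points after $(i,j)$ has its second coordinate in $(i,i+b]$. The weight of such a piece does not change if the bases of the second strand with index in $(i,i+b]$ are replaced by independent copies. So the total weight of the detached pieces with given $i,j,b$ is at most a copy of $\cZ_b$.

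Outside an event of probability $Ce^{-cn}$, the following two bounds hold.
\begin{itemize}
\item[(a)] For all $i,j,b\le n$, the detached pieces have total weight at most $\exp(b\finf+\gd'n)$. This follows from Lemma~\ref{th:line}.
\item[(b)] For all $p,q\le n$, the trajectories from the origin to $(p,q)$ with no native contact have total weight at most $\exp(\frac{p+q}2\fo+\gd'n)$. Indeed, the $\bbE_\gs$-mean of this weight is at most $(Z_p^\circ Z_q^\circ)^{1/2}$ by Lemmas~\ref{th:avg} and \ref{th:pos}, and we apply \eqref{eq:conc} and Markov's inequality.
\end{itemize}

Consider a trajectory counted in $X_a$, with the origin included among its points. Let $z$ be its last point with second coordinate at most $n$. The part after $z$ is detached. Let $(p,q)$ be the last point up to $z$ with $|p-q|\le n/J$.

Split the contacts after $(p,q)$ and up to $z$ into at most $J$ groups, according to which strip $((r-1)n/J,rn/J]$ contains their first coordinate. Their second coordinate lies outside that strip. So each group, from its first to its last contact, is a detached piece. Each group is entered through one loop, of weight at most $b_h$.

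Summing over $(p,q)$ and over the endpoints of the groups, we obtain from (a) and (b)
\[
X_a\le(Cn)^{4J+2}\exp\big(a\Lambda+\fo n/J+(J+2)\gd'n\big)\,.
\]
It remains to choose $J$ large and then $\gd'$ small.
\end{proof}

\subsection{Proof of (1)}

By hypothesis and Theorem~\ref{th:gap}, $\gd:=(\tf-\Lambda)/4>0$. Set $t:=M-N$. For $1\le n\le N$, let $Y_n$ be the total weight of the trajectories from $(N-n,N-n)$ to $(N,M)$ with no further native contact. Keeping only the trajectories that visit $(N-n,N-n)$ and $(N-1,N-1)$ gives $Z_{N,M}\ge cZ_{N-n}Z_{(N-n,N-1]}K(t+2)$. Hence
\begin{equation}\label{eq:Rn}
\bP_{N,M}(\cR=n)=\frac{Z_{N-n}Y_n}{Z_{N,M}}\le\frac{C\,Y_n}{K(t+2)\,Z_{(N-n,N-1]}}\,.
\end{equation}

Let $X'_a$ be $X_a$ computed for the sequence shifted by $N-n$. For $1\le b<n$, let $V_b$ be the total weight of the trajectories to $(N,M)$ that start from some $(N-b,j)$ with $j>N$, and let $V_0:=1$. In $V_b$ the two strands use disjoint sets of bases. Reading the trajectories backwards shows that $V_b$ is at most a constant times a copy of $\cZ_b$. We claim that
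\begin{equation}\label{eq:Yn}
Y_n\le Cn^{2C_0}K(t+2)\sum_{a+b\le n,\ b<n}X'_aV_b\,.
\end{equation}

If $n^2>t$, this holds because $Y_n\le X'_n$ and, by \eqref{eq:K}, $K(t+2)\ge cn^{-2C_0}$. Suppose that $n^2\le t$. There are at most $n$ loops, so in one of them the second coordinate increases by at least $1+t/n$. By \eqref{eq:K} this loop has weight at most $b_hn^{C_0}K(t+2)$. It ends at a second coordinate of at least $N-n+1+t/n>N$. Decomposing the trajectory at this loop gives \eqref{eq:Yn}.

We now insert \eqref{eq:Yn} in \eqref{eq:Rn}. We bound the numerator by Lemmas~\ref{th:line} and \ref{th:nn}, and the denominator by \eqref{eq:F} and \eqref{eq:conc}. Outside an event of probability $Ce^{-cn}$,
\[
\bP_{N,M}(\cR=n)\le Cn^{2C_0+2}\,e^{n(\Lambda+2\gd)}\,e^{-n(\tf-\gd)}=Cn^{2C_0+2}e^{-\gd n}\,.
\]
The constants do not depend on $N$ and $M$, so the bound on $\cR$ follows.

It remains to control $\cM$. We always have $\cM\le t+\cR$. On the event $\{\cR=n,\ \cM<t-r\}$, the loop that realizes $\cM$ has weight at most $b_hn^{C_0}K(t+2)$, and in some other loop the second coordinate increases by more than $r/n$. Sum over the increments of these other loops, and note that $Z_{(N-n,N-1]}$ is bounded below by a constant depending only on $n$. As in \eqref{eq:Rn}, we get
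\[
\bP_{N,M}(\cR=n,\ \cM<t-r)\le C_n\sum_{m>r/n}K(m+1)\,.
\]
For fixed $n$ this vanishes as $r\to\infty$, uniformly in $N$, $M$ and $\go$. Together with the bound on $\cR$, this proves (1).

\subsection{Proof of (2)}

Choose $n_0$ and $m_0$ such that $\gd:=\bbE\log Z'_{n_0,m_0}-n_0\tf>0$. Choose $\gep>0$ with $\gep n_0<1$ and $\gep m_0<\gamma-1$. Set $r:=\lfloor\gep N\rfloor$ and $N':=N-1-rn_0$.

Keep only the trajectories that visit $(N'-1,N'-1)$ and all the points $(N'+ln_0,N+lm_0)$, $0\le l\le r$. Between consecutive points of the latter family, the two strands use disjoint sets of bases. The two connecting loops cost $O(\log N)$. Therefore
\[
\liminf_{N\to\infty}\frac1N\bbE\log Z_{N,M}\ge\tf+\gep\gd\,,
\]
and by \eqref{eq:conc} the same bound holds a.s.\ for $\frac1N\log Z_{N,M}$.

The trajectories with at most $cN$ contacts after the last native one have total weight at most $b_h^{cN}\sum_{a\le N}Z_a$. Almost surely, this is at most $\exp(N(\tf+c\log b_h)+o(N))$. It suffices to choose $c>0$ with $c\log b_h<\gep\gd$. \qed

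\appendix

\section{Strong cooperativity: proof of Proposition~\ref{th:coop}}

We compare a rare stretch bound on $h_c$ with a fractional moment bound on $h_c^\circ$, as is done for pinning models in \cite{Ton}. Set $\theta_0:=1/(2+\alpha)<1/2$.

\subsection{Upper bound on $h_c$}

Let $\psi(x):=\log\kappa(x,x)$. The fully native trajectory gives
\[
\log Z_T\ge T(h+\log K(2))+\sum_{i\le T}\psi(\go_i)\,.
\]
Let $\bar\psi$ be the mean of $\psi$ under the law proportional to $e^{\theta_0\psi}\mu$. The relative entropy of this law with respect to $\mu$ is $H:=\theta_0\bar\psi-\log\bbE e^{\theta_0\psi(\go_1)}$. By Cram\'er's theorem, for $\gd>0$ and large $T$,
\[
\bbP\Big(\sum_{i\le T}\psi(\go_i)\ge T(\bar\psi-\gd)\Big)\ge e^{-T(H+\gd)}\,.
\]
Apply Lemma~\ref{th:rare}, and let $T\to\infty$ and then $\gd\searrow0$. We get $h_c+\log K(2)+\bar\psi\le H/\theta_0$, that is
\begin{equation}\label{eq:hcup}
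h_c\le-\log K(2)-\frac1{\theta_0}\log\bbE\big[\kappa(\go_1,\go_1)^{\theta_0}\big]\,.
\end{equation}

\subsection{Lower bound on $h_c^\circ$ and conclusion}

Let $\theta\in(\theta_0,1/2]$, and use \eqref{eq:Phi} with $B=\kappa_0$ and $u=\go_{(0,N]}$. By the triangle inequality in $L^2(\lambda)$ and since $2\theta\le1$,
\[
(Z_N^\circ)^\theta\le\Big(\sum_{\mathbf i}\|\Phi_{u,\mathbf i}\|\Big)^{2\theta}\le\sum_{\mathbf i}\prod_l\Big(e^hK\big(2(i_l-i_{l-1})\big)\kappa_0(\xi_{i_l},\xi_{i_l})\Big)^\theta\,.
\]
Suppose that $e^{\theta h}\,\bbE[\kappa_0(\xi_1,\xi_1)^\theta]\sum_nK(2n)^\theta\le1$. Then the mean of the right-hand side is the mass function of a possibly terminating renewal. So $\bbE(Z_N^\circ)^\theta\le1$ and $\fo(h)=0$. Hence
\begin{equation}\label{eq:hclow}
h_c^\circ\ge-\frac1\theta\log\sum_{n\ge1}K(2n)^\theta-\frac1\theta\log\bbE\big[\kappa_0(\xi_1,\xi_1)^\theta\big]\,.
\end{equation}

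Since $\kappa(\go_1,\go_1)>\kappa_0(\xi_1,\xi_1)$, we can fix $\theta$ close enough to $\theta_0$ that
\[
\frac1\theta\log\bbE\big[\kappa_0(\xi_1,\xi_1)^\theta\big]<\frac1{\theta_0}\log\bbE\big[\kappa(\go_1,\go_1)^{\theta_0}\big]\,.
\]
For this $\theta$ the series $\sum_nK_*(2n)^\theta$ converges. So as $\zeta\searrow0$ in \eqref{eq:coop}, both $K(2)$ and $\sum_nK(2n)^\theta$ tend to $1$. Then \eqref{eq:hcup} and \eqref{eq:hclow} give $h_c<h_c^\circ$ for small $\zeta$. \qed

\end{document}
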